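\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\cdimh}{\mathcal{C}dim_H}
\DeclareMathOperator{\gcdimh}{\mathcal{GC}dim_H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{A wild phase of fractal percolation}
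\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that fractal percolation in $\R^3$ can be a wild Cantor set. For every large subdivision parameter, there is an interval of retention probabilities on which, almost surely on non-extinction, the conformal dimension is zero while the global conformal dimension is close to three.
\end{abstract}

\maketitle

\section{Introduction}

A subset of $\R^d$ can be deformed quasisymmetrically in two ways. One may change its metric, or one may move it by a quasiconformal homeomorphism of the surrounding space. Rossi and Suomala \cite{RS} proved that either kind of deformation can lower the Hausdorff dimension of Mandelbrot's fractal percolation, and they asked how far it can be lowered. Their argument gives the same bound in both cases. In this paper, we show that in $\R^3$ the two answers can be almost as far apart as possible. The cause is a phase of fractal percolation which, to our knowledge, has not been observed before: below the threshold for connected components, the limit set can be a Cantor set whose pieces are linked at all scales.

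\subsection{Conformal dimension}
A homeomorphism $f\colon(X,\varrho)\to(Y,\varrho')$ is quasisymmetric if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
\[
\frac{\varrho'(f(x),f(y))}{\varrho'(f(x),f(z))}\le\eta\left(\frac{\varrho(x,y)}{\varrho(x,z)}\right)
\]
whenever $x\ne z$. The conformal dimension $\cdimh X$ is the infimum of the Hausdorff dimensions of the quasisymmetric images of $X$. For $X\subset\R^d$, $d\ge2$, the global conformal dimension is
\[
\gcdimh X=\inf\{\dimh f(X): f\colon\R^d\to\R^d\text{ is quasiconformal}\}.
\]
Quasiconformal self-maps of $\R^d$ are quasisymmetric, so $\cdimh X\le\gcdimh X$. By a theorem of Kovalev \cite{Ko}, neither quantity takes values in $(0,1)$. We refer to \cite{MT,Ty} for background.

\subsection{Conformal dimension of deterministic and random sets}
For the Sierpi\'nski gasket both dimensions equal one \cite{TW}. The standard example in which they differ is topological. A Cantor set in $\R^3$ is \emph{tame} if some homeomorphism of $\R^3$ maps it into a line, and \emph{wild} otherwise. Antoine's necklace \cite{An} is a wild Cantor set, built by repeatedly replacing solid tori with chains of linked tori. A self-similar necklace has conformal dimension zero. Its global conformal dimension is at least one, because Cantor sets of zero length are tame.

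For fractal percolation, it is shown in \cite{RS} that both dimensions are smaller than the Hausdorff dimension, and that the conformal dimension vanishes when the Hausdorff dimension is below $1+\eps$ for a small explicit $\eps$. Conformal versions of other dimensions are studied in \cite{FT}, and variants of the model in \cite{AEP}. Other random sets for which the conformal dimension is known include the Brownian graph \cite{BHL} and the Brownian sphere \cite{MiT}.

The connectivity of fractal percolation has been studied since the work of Chayes, Chayes and Durrett \cite{CCD}. In three dimensions there are transitions for extinction, for crossings by connected sets and for crossings by sheets; see \cite{CCGS,FG,BC} and the survey \cite{KT}. These results do not address how a totally disconnected limit set is embedded in space. In bond percolation on $\Z^3$, on the other hand, it is known that finite clusters become entangled before an infinite cluster appears \cite{AG,GH}. This does not carry over directly to fractal percolation, since in a totally disconnected limit set every loop present at one level is broken at a later level.

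\subsection{Main results}
Divide $[0,1]^3$ into $M^3$ equal cubes, keep each of them independently with probability $p$, and repeat inside the cubes that were kept. The limit set is denoted by $E$; see Section \ref{sec:fp}. Our main result is the following.

\begin{theorem}\label{thm:wild}
There are $0<p_1<p_2<1$ and $M_0\in\N$ such that, for all $M\ge M_0$ and $p_1\le p\le p_2$, the following holds almost surely on the event $E\ne\varnothing$. The set $E$ is a wild Cantor set, $\R^3\setminus E$ is not simply connected, and
\[
\cdimh E=0,\qquad \gcdimh E\ge 3-36\,\frac{\log\log M}{\log M}.
\]
\end{theorem}

The second result holds for every $M$. It shows that each of the two dimensions becomes positive exactly at a topological transition.

\begin{theorem}\label{thm:phases}
For each $M\ge2$ there are $M^{-2}\le p_w\le p_c<1$ such that, for $p>M^{-3}$, the following holds almost surely on $E\ne\varnothing$.
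\begin{enumerate}
\item If $p<p_w$, then $E$ is a tame Cantor set and $\cdimh E=\gcdimh E=0$.
\item If $p_w\le p<p_c$, then $E$ is a wild Cantor set and $\cdimh E=0$, but $\HH^1(f(E))>0$ for every homeomorphism $f$ of $\R^3$. In particular, $\gcdimh E\ge1$.
\item If $p\ge p_c$, then $E$ contains a non-degenerate continuum, and both dimensions are at least one.
\end{enumerate}
\end{theorem}

Thus Theorem \ref{thm:wild} implies $p_c-p_w\ge p_2-p_1$ for all large $M$. We do not prove that $p_w<p_c$ for small $M$.

Theorem \ref{thm:phases} is proved in Section \ref{sec:cd} by developing the idea, from \cite{RS}, of shrinking isolated parts of $E$. The proof of Theorem \ref{thm:wild} occupies Sections \ref{sec:links} and \ref{sec:gcd}. For large $M$, one step of the construction resembles site percolation on a certain lattice. We first show that, slightly below the critical point of this lattice, distant sites are joined by chains of linked clusters. A renormalization then produces such chains in all generations simultaneously. The point that allows us to pass between generations is Proposition \ref{prop:link}: in an open set with trivial first homology, two linked loops are connected to each other \emph{locally}. A chain of small linked loops can therefore serve as a loop in the previous generation. Finally, the chains are so abundant that no quasiconformal map can shorten all of them by much.

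\section{Fractal percolation}\label{sec:fp}

Fix $M\ge2$ and $0<p<1$. For $l\ge0$, let $\QQ_l$ be the family of closed cubes of the grid $M^{-l}\Z^3$, taken in all of $\R^3$. These are the cubes of level $l$. We write $\ell(Q)$ for the side length of $Q$ and $\lambda Q$ for the concentric closed cube of side $\lambda\ell(Q)$. Each cube of level at least one is \emph{retained} with probability $p$, independently of the others. A cube in $[0,1]^3$ \emph{survives} if all cubes of level at least one that contain it are retained. Then
\[
E=\bigcap_{l\ge0}\ \bigcup\{Q\in\QQ_l: Q\text{ survives}\}.
\]
The event $E\ne\varnothing$ has positive probability exactly when $p>M^{-3}$. Almost surely on this event, $E$ has no isolated points, the number of surviving cubes of level $l$ tends to infinity, and $\dimh E=3+\log p/\log M$; see \cite{CCD,KT}.

\begin{lemma}\label{lem:repeat}
Let $A(Q)$ be events that are copies of each other under scaling and translation, and suppose that $A(Q)$ depends only on independent variables attached to the cubes in $7Q$ of higher level than $Q$. If $A(Q)$ has positive probability, then almost surely on $E\ne\varnothing$ there is a cube $Q$ such that $A(Q)$ occurs and all cubes in $7Q$ of the same level as $Q$ survive.
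\end{lemma}

\begin{proof}
In each surviving $P\in\QQ_l$, fix $Q\in\QQ_{l+3}$ with $7Q\subset P$. With a fixed positive probability, $A(Q)$ occurs and all cubes in $P$ of levels $l+1,l+2,l+3$ are retained. These trials are independent, and their number tends to infinity with $l$.
\end{proof}

We will compare the cubes of one level with the sites of a lattice. Identify $x\in\Z^3$ with the closed unit cube centred at $x$, and a set of sites with the union of its cubes. Two distinct sites are \emph{adjacent} if their cubes have a common edge, that is, if their Euclidean distance is at most $\sqrt2$. This defines a graph $\LL$ of degree $18$. It is the lattice that governs fractal percolation for large $M$, as shown by Falconer and Grimmett \cite{FG}. A \emph{box} is a product of three integer intervals. Let $p_*\in(0,1)$ be the critical probability of Bernoulli site percolation on $\LL$. We use two standard facts.

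\begin{enumerate}
\item[(P1)] If $p<p_*$, the probability that the open cluster of a given site has diameter at least $n$ decays exponentially in $n$.
\item[(P2)] If $p>p_*$, there are $h\in\N$ and $\delta>0$ such that, for every $n$, any two sites of a box of size $n\times n\times h$ are joined by an open path in this box with probability at least $\delta$.
\end{enumerate}

For (P1), see \cite{AB,AV}. Statement (P2) is the finite-volume form of the Grimmett--Marstrand theorem \cite{GM}; see \cite[Lemma 7.78]{Gr}. That theorem is usually written for the nearest-neighbour lattice. It applies equally to $\LL$, which has finite range and all the symmetries of the cube; compare \cite{FG}.

Throughout, $C$ denotes a constant that does not depend on $M$ or $p$ and may change from line to line.

\section{Conformal dimension of fractal percolation}\label{sec:cd}

The two thresholds in Theorem \ref{thm:phases} come from one construction, carried out in $\R^3$ for $p_w$ and in $\R^4$ for $p_c$. Let $d\in\{3,4\}$, and identify $\R^3$ with $\R^3\times\{0\}$ when $d=4$. In this section, $\lambda Q$ is the $d$-dimensional cube with the same centre as $Q$ and side $\lambda\ell(Q)$. A \emph{smooth ball} is the image of the closed unit ball of $\R^d$ under a smooth embedding into $\R^d$.

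For $l\ge0$ and $n\ge2$, let $F_{l,n}$ be the union of the cubes $5R$, where $R\in\QQ_{l+n}$ is such that $R$ and its ancestors of level greater than $l$ are retained. These closed sets decrease in $n$. Their intersection $F_l$ is a union of independent copies of fractal percolation, one in each cube of $\QQ_l$. We say that $Q\in\QQ_l$ is \emph{$n$-enclosed} if there is a smooth ball $D$ such that
\begin{equation}\label{eq:enclosed}
D\subset\inte 5Q,\qquad \partial D\cap F=\varnothing,\qquad F\cap3Q\subset D,
\end{equation}
where $F=F_{l,n}$. This event depends only on the cubes in $7Q$ of levels $l+1,\dots,l+n$. By compactness, $Q$ is $n$-enclosed for all large $n$ if and only if \eqref{eq:enclosed} can be satisfied with $F=F_l$. Let $a_n$ be the probability that a given cube is not $n$-enclosed. It is non-increasing in $n$, and it is a non-decreasing polynomial in $p$.

We will deduce Theorem \ref{thm:phases} from two lemmas.

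\begin{lemma}\label{lem:dichotomy}
There is $\kappa\le CM^3$, independent of $p$, such that either $a_n\ge\kappa^{-2}$ for all $n$, or $a_n\to0$ faster than any exponential.
\end{lemma}

\begin{lemma}\label{lem:zero}
If $a_n\to0$, then almost surely there is, for every $\eps>0$, a quasiconformal map $f\colon\R^d\to\R^d$ with $\dimh f(E)<\eps$.
\end{lemma}

Both depend on the following deterministic statement. Given a closed set $F$, call a finite family of smooth balls \emph{$F$-admissible} if their boundaries miss $F$ and the family can be split into $125$ classes of pairwise disjoint balls. Put $A_\tau(Q)=(\tau+0.2)Q\setminus(\tau-0.2)Q$.

\begin{proposition}\label{prop:shrink}
Let $\DD$ be an $F$-admissible family of balls of diameter at most $\Delta$.
\begin{enumerate}
\item For each $0<\lambda<1$, there are homotheties $s_D$, $D\in\DD$, of ratio at most $\lambda$ and a diffeomorphism $G$ of $\R^d$ with the following properties. The map $G$ is a composition of diffeomorphisms each supported in one of the balls, and it moves points by at most $125\Delta$. Near a point of $F$ that lies in none of the balls, $G$ is the identity. Near any other point of $F$, it equals $s_D$ for some $D$ containing that point.
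\item If $\DD$ covers $F\cap A_\tau(Q)$ for some $\tau\in\{3.5,4.5\}$ and $\Delta\le10^{-4}\ell(Q)$, then there is a smooth ball satisfying \eqref{eq:enclosed}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We treat the classes $c=1,\dots,125$ in turn, starting from $G^{0}=\mathrm{id}$. For $D$ in class $c$, choose a smooth ball $D'\subset\inte D$ whose interior contains $F\cap D$. Choose a homothety $s_D$ of ratio in $(0,\lambda]$ that maps $D'$ into $G^{c-1}(\inte D)$. By the disc theorem \cite{Pa}, two orientation-preserving embeddings of a closed ball into a connected oriented manifold of the same dimension differ by a compactly supported diffeomorphism. Hence there is a diffeomorphism $g_D$, supported in $\inte D$, that equals $(G^{c-1})^{-1}\circ s_D$ on $D'$. Let $g^c$ be the composition of the maps $g_D$ of class $c$, which have disjoint supports, and put $G^c=G^{c-1}\circ g^c$. Then $G^c=s_D$ on $D'$, and $G^c=G^{c-1}$ outside the balls of class $c$. The map $G=G^{125}$ has the required properties.

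(2) We may assume that $Q$ has side one and is centred at the origin. Let $\|\cdot\|$ be the $\ell^m$-norm, where $m$ is even and $d^{1/m}\le1.001$. For $\tau/2\le t\le\tau/2+0.04$, the map $G$ from (1) can send a point to the surface $\{\|x\|=t\}$ only if the point lies in $A_\tau(Q)$. The set $G(F\cap A_\tau(Q))$ is covered by $\#\DD$ sets of diameter at most $\lambda\Delta$. If $\lambda$ is small, one of these surfaces therefore misses $G(F)$. The smooth ball $G^{-1}(\{\|x\|\le t\})$ then contains $3Q$ and satisfies \eqref{eq:enclosed}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dichotomy}]
Let $i$ be the least integer with $M^i\ge10^5$, and put $\kappa=125M^{3i}$. For $Q\in\QQ_l$ and $\tau\in\{3.5,4.5\}$, consider the cubes $R\in\QQ_{l+i}$ for which $3R$ meets $A_\tau(Q)$. There are at most $\kappa$ of them. Suppose that they are all $n$-enclosed. Their balls cover $F_{l+i,n}\cap A_\tau(Q)$, and they form an $F_{l+i,n}$-admissible family when classified by the position of $R$ modulo $5$. Since $F_{l,n+i}\subset F_{l+i,n}$, Proposition \ref{prop:shrink}(2) shows that $Q$ is $(n+i)$-enclosed.

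The events for the two values of $\tau$ depend on disjoint sets of cubes. Hence $a_{n+i}\le(\kappa a_n)^2$, and by iteration $\kappa^2a_{n+ki}\le(\kappa^2a_n)^{2^k}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:zero}]
By Lemma \ref{lem:dichotomy}, we can fix $n$ so that $a_n\le b^{-6}/16$, where $b=M^n$. The ancestors of levels $0,n,\dots,(k-1)n$ of a cube in $\QQ_{kn}$ are $n$-enclosed independently of each other. The probability that fewer than half of them are $n$-enclosed, for some such cube in $[0,1]^3$, is at most $b^{3k}2^ka_n^{k/2}\le2^{-k}$. Almost surely, this does not happen for any large $k$.

Let $W_j$ be the union of $5Q$ over the surviving $Q\in\QQ_{jn}$. Then $W_{j+1}\subset W_j\cap F_{jn,n}$. Fix $0<\lambda<1$. Apply Proposition \ref{prop:shrink}(1) to $F=F_{jn,n}$ and the balls of the surviving $n$-enclosed cubes of $\QQ_{jn}$, and call the resulting map $G_j$. It is the identity outside $W_j$, preserves each component of $W_j$, and moves points by at most $Cb^{-j}$. Near each component of $W_{j+1}$ it is a similarity of ratio at most one. The ratio is at most $\lambda$ if the component contains a surviving cube of level $(j+1)n$ whose ancestor of level $jn$ is $n$-enclosed.

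We can arrange that all the maps $G_j$ are $K$-quasiconformal with the same $K$. To this end, make the choices in the proof of Proposition \ref{prop:shrink} by a fixed rule that commutes with the scalings and translations between grid cubes. Let the balls $D$ and $D'$ of a cube $Q$ depend only on $F\cap5Q$, and let $g_D$ depend only on this set and on the restriction of $G^{c-1}$ to $5Q$. That restriction involves boundedly many maps of earlier classes. By induction on $c$, only finitely many maps $g_D$ occur, up to scaling and translation. This gives the uniform bound.

Put $f_k=G_0\circ\dots\circ G_{k-1}$. By induction, $f_k$ is a similarity near each component of $W_k$. Near a point of $W_j\setminus W_{j+1}$, $j<k$, it equals $f_j\circ G_j$, which is $G_j$ followed by a similarity. Thus every $f_k$ is $K$-quasiconformal and equals the identity outside $W_0$. A subsequence converges uniformly to a quasiconformal map $f$.

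Let $Q\in\QQ_{kn}$ survive, with $k$ large. For $k'>k$, the map $G_k\circ\dots\circ G_{k'-1}$ sends $Q$ to a set of bounded diameter in the same component of $W_k$. On this component, $f_k$ is a similarity of ratio at most $\lambda^{k/2}$. Hence $\diam f(Q)\le C\lambda^{k/2}$. There are at most $b^{3k}$ such cubes, so $\dimh f(E)\le6\log b/\log(1/\lambda)$. Since $b$ does not depend on $\lambda$, the lemma follows.
\end{proof}

When $d=4$, the enclosing ball exists as soon as there is a separation:
\begin{equation}\label{eq:lift}
\parbox{0.85\textwidth}{If $F\subset\R^3$ is the union of disjoint closed sets $A$ and $A'$ with $F\cap3Q\subset A\subset\inte5Q$, then \eqref{eq:enclosed} can be satisfied in $\R^4$.}
\end{equation}
Indeed, assume that $\ell(Q)=1$, and let $\varphi\colon\R^3\to[0,1]$ be smooth, equal to $1$ on $A$ and to $0$ on $A'$. The diffeomorphism $(x,t)\mapsto(x,t+\varphi(x))$ lifts $A$ to height one and fixes $A'$. Take a smooth convex body in $\inte5Q\cap\{1/2<t<3/2\}$ whose interior contains $A\times\{1\}$. Its preimage is the required ball.

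\begin{proof}[Proof of Theorem \ref{thm:phases}]
Let $p^{(d)}$ be the supremum of those $p$ for which $a_n\to0$. By Lemma \ref{lem:dichotomy} and the continuity and monotonicity of $a_n$ in $p$, we have $a_n\to0$ exactly when $p<p^{(d)}$. Put $p_w=p^{(3)}$ and $p_c=p^{(4)}$.

If $p<p_c$, Lemma \ref{lem:zero} gives $\cdimh E=0$. In particular, $E$ is totally disconnected, so it is a Cantor set if it is non-empty. If $p<p_w$, the lemma gives $\gcdimh E=0$. A compact set of zero length can be covered by finitely many arbitrarily small open balls with disjoint closures: take a cover with a small sum of radii, and repeatedly replace two balls whose closures meet by one ball whose radius is at most the sum of theirs. By Bing's criterion \cite{Bi}, a Cantor set that is covered by the interiors of finitely many disjoint, arbitrarily small $3$-cells is tame. This proves (1).

Suppose now that $p\ge p^{(d)}$. With probability at least $\kappa^{-2}$, a given cube is not $n$-enclosed for any $n$. By Lemma \ref{lem:repeat}, almost surely on $E\neq\varnothing$ there is such a cube $Q\in\QQ_l$ with $E\cap5Q=F_l\cap5Q$. No smooth ball then satisfies \eqref{eq:enclosed} with $F=E$.

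For $d=4$, it follows from \eqref{eq:lift} that $E$ is not totally disconnected, which proves (3). For $d=3$, suppose that $f$ is a homeomorphism of $\R^3$ such that $f(E)$ has zero length or is a Cantor set in a line. Then $f(E)$ is covered by finitely many arbitrarily small open balls with disjoint closures. Homeomorphisms of $\R^3$ can be approximated uniformly by diffeomorphisms \cite{Mo,Mu}, so $E$ is covered by the interiors of finitely many disjoint, arbitrarily small smooth balls. This contradicts Proposition \ref{prop:shrink}(2), and (2) follows.

Comparing (1) with (3) gives $p_w\le p_c$. We have $p_w\ge M^{-2}$ because $\dimh E<1$ for $p<M^{-2}$. Finally, $p_c<1$ follows from \cite{CCD}, applied to a face of the unit cube.
\end{proof}

For Theorem \ref{thm:wild} we need a lower bound for $p_c$. The analogous bound for crossings of the unit cube is in \cite{FG}.

\begin{lemma}\label{lem:pc}
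If $p_2<p_*$, then $p_c>p_2$ for all large $M$.
\end{lemma}

\begin{proof}
Let $p=p_2$, $d=4$ and $Q=[0,1]^3$, and identify $\QQ_1$ with $\LL$. By (P1), outside an event whose probability is exponentially small in $M$, every cluster of retained cubes that meets $3Q$ lies in $4Q$. Cubes in different clusters can meet only at vertices of the grid, and almost surely no vertex belongs to $F_0$. The part of $F_0$ in the clusters meeting $3Q$ can therefore serve as $A$ in \eqref{eq:lift}. Thus $\lim_na_n$ is exponentially small in $M$, and it is less than $\kappa^{-2}$ when $M$ is large. Lemma \ref{lem:dichotomy} completes the proof.
\end{proof}

\section{Linked clusters}\label{sec:links}

This section concerns site percolation on $\LL$. A \emph{link} is a pair of cycles in $\LL$ such that no cube of the first meets a cube of the second, and such that the two polygons through their sites have non-zero linking number. A link is \emph{inside} a set $A\subset\Z^3$ if the convex hull of its cubes lies in the interior of the union of the cubes of $A$. It is \emph{open} if all its sites are open. Two sites are \emph{tied in $A$} if they are joined by a chain of open sites of $A$ in which consecutive sites either are adjacent or belong to the two cycles of an open link inside $A$. This is an increasing event.

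\begin{proposition}\label{prop:slab}
There are $0<p_0<p_*$, $h\in\N$ and $\delta>0$ with the following property. Let $L\ge h$, and let $S$ be a box with one side equal to $h$ and the other two in $[L,2L)$. For site percolation with parameter $p_0$, any two sites of $S$ are tied in $S$ with probability at least $\delta$.
\end{proposition}

We use the enhancement method of Aizenman and Grimmett \cite{AG}. Its geometric step is delicate for site percolation, see \cite{BBR}, and we prove it in full for $\LL$.

Let $S$ be a box, and regard all sites outside $S$ as closed. Write $\widehat S$ for the convex hull of the centres of its cubes. For a compact connected set $X\subset\widehat S$, let $\langle X\rangle$ be the set of sites whose cubes meet $X$. This is a connected subset of $S$ that lies within distance one of $X$. The first lemma attaches a new path to the open sites in a controlled way.

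\begin{lemma}\label{lem:leg}
Let $a\in\widehat S$, let $u$ be an open site nearest to $a$, and suppose that $|a-u|\ge100$. There is a connected set $P\subset S$ of closed sites, within distance $20$ of the segment $[u,a]$, that contains $\langle\{a\}\rangle$ and a neighbour of $u$. Every open site adjacent to $P$ is equal or adjacent to $u$.
\end{lemma}

\begin{proof}
Put $\nu=a-u$. By symmetry we may assume that $\nu_1\ge\nu_2\ge\nu_3\ge0$. Let $e=(1,0,0)$ if $\nu_2\le\nu_1/3$, and let $e=(1,1,0)$ otherwise. In both cases $e\cdot\nu\ge0.9|\nu|$. Define
\[
P=\{u+ke:1\le k\le10\}\cup\langle[u+10e,a]\rangle .
\]
This set lies in $S$, since $\nu_j>10$ whenever $e_j\ne0$.

The open ball $V$ with centre $a$ and radius $|\nu|$ contains no open site. For $1\le k\le10$, the site $u+ke$ lies in $V$ at distance at least $0.9k-k^2/|\nu|\ge0.8k$ from $\partial V$. Hence $P\subset V$, and all neighbours of the sites of $P\setminus\{u+e\}$ lie in $V$.

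It remains to consider a neighbour $u+w$ of $u+e$ that is neither equal nor adjacent to $u$. If $e=(1,0,0)$, then $w_1\ge1$ and $|w_2|,|w_3|\le1$, so $w\cdot\nu\ge\nu_1/3$. If $e=(1,1,0)$, then $w_1,w_2\ge0$ and $|w_3|\le1$, and either $\max\{w_1,w_2\}=2$ or $w=(1,1,\pm1)$. In this case $w\cdot\nu\ge\nu_2\ge\nu_1/3$. Since $\nu_1\ge|\nu|/2$ and $|w|^2\le8$, we obtain
\[
|u+w-a|^2\le|\nu|^2-|\nu|/3+8<|\nu|^2 .
\]
Thus $u+w\in V$ is closed.
\end{proof}

Fix a large absolute constant $r\in\N$. Suppose that all sides of $S$ are at least $1000r$, and let $x,y\in S$ satisfy $|x-y|\ge1000r$. In addition to the states of the sites, we declare each link inside $S$ of diameter at most $r$ to be \emph{active} or \emph{inactive}. Let $\mathcal T$ be the event that $x$ and $y$ are tied in $S$ using only active links. A site or a link is \emph{pivotal} if changing its state changes whether $\mathcal T$ occurs.

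\begin{lemma}\label{lem:surgery}
Suppose that a site $z$ is pivotal. By changing only sites and links within distance $2000r$ of $z$, one can make some link within this distance pivotal.
\end{lemma}

\begin{proof}
Let $W$ be the ball with centre $z$ and radius $1000r$. Open $z$, and deactivate one at a time the links that have a site in $W$. If $\mathcal T$ fails at some step, the link changed at that step is pivotal and we are done. Otherwise $\mathcal T$ still occurs, $z$ is still pivotal, and no active link has a site in $W$. We continue in three steps.

\emph{Step 1: Making room.} Let $\Lambda\subset S$ be a box with all sides $20r$ that contains $z$. Choose $c\in\Lambda$ at $\ell^\infty$-distance more than $3r$ from $x$, from $y$ and from $\Z^3\setminus\Lambda$. Close the sites within $\ell^\infty$-distance $r$ of $c$, and open the other sites of $\Lambda$. The event $\mathcal T$ persists, since the open part of $\Lambda$ is connected and contains the first and last sites in $\Lambda$ of any earlier connection. Next, close non-pivotal open sites of $W$, one at a time, until none remain.

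Now every open site in $W$ is pivotal. At least one of them lies in $\Lambda$, because $z$ was pivotal and outside $\Lambda$ we have only closed sites. Let $\gamma$ be a shortest chain realizing $\mathcal T$. It contains all open sites of $W$, and two of these are adjacent only if they are consecutive on $\gamma$. Every step of $\gamma$ with an endpoint in $W$ is an edge of $\LL$.

\emph{Step 2: A detour through a link.} Let $u$ be an open site nearest to $c$, and put $\rho=|u-c|$, so that $r\le\rho\le35r$. Let $m$ be the midpoint of $[u,c]$. Following $\gamma$ from $u$, we find an open site $v$ with $\rho\le|v-u|\le\rho+2$. Choose a plane $\Pi$ containing $u$, $c$ and $v$, and let $c'$ be obtained by moving $c$ a distance $r/2$ perpendicularly to $\Pi$. Let $a$ be the first point on the segment from $c'$ to $v$ whose distance from the open sites is $100$, and let $u'$ be an open site nearest to $a$. Put
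\[
\Gamma=[c,c']\cup[c',a]\cup[a,u'].
\]

We claim that $\Gamma$ is at distance at least $r/30$ from $[u,m]$. The segment $[c,c']$ is at distance $\rho/2$ from $[u,m]$. A point of $[c',v]$ within $\rho/4$ of $v$ is at distance at least $\rho/4$ from $[u,m]$. Since $|c'-v|\le3\rho$, every other point of $[c',v]$ is at distance at least $r/24$ from $\Pi$. As $|a-u'|=100$, the claim follows for large $r$.

Let $t=r/100$, and let $m_\pm$ be the points of $[u,c]$ at distance $t$ from $m$, with $m_-$ nearer to $u$. Take two circles $C_\pm$ of radius $2t/3$, in perpendicular planes containing $[u,c]$, such that $C_\pm$ passes through $m_\pm$ and has its centre between $m$ and $m_\pm$. Each circle passes through the centre of the other, their distance is $2t/3$, and their linking number is $\pm1$. They lie deep inside $\widehat S$, since convexity gives $B(m,r)\subset\widehat S$. The two connected sets
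\[
X_-=[u,m_-]\cup C_-,\qquad X_+=C_+\cup[m_+,c]\cup\Gamma
\]
are at distance at least $r/150$ from each other.

Let $P_-$ be the union of $\langle C_-\rangle$ and the set given by Lemma \ref{lem:leg} for the point $m_-$ and the site $u$. Let $P_+$ be the union of $\langle C_+\cup[m_+,c]\cup[c,c']\cup[c',a]\rangle$ and the set given by that lemma for $a$ and $u'$. These are connected sets of closed sites, lying well inside $W$ and within distance $20$ of $X_-$ and $X_+$ respectively. For large $r$, they are not adjacent to each other. The open sites adjacent to $P_-$ are $u$ and possibly its neighbours on $\gamma$, and the same holds for $P_+$ and $u'$. Closed walks in $\langle C_-\rangle$ and $\langle C_+\rangle$ that follow the circles have linking number $\pm1$. Decomposing them into cycles, we find a link $\mathcal L$ inside $S$, of diameter at most $r$, with one cycle in $P_-$ and the other in $P_+$.

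\emph{Step 3: Cutting the old connection.} Let $w$ be the site two steps from $u$ along $\gamma$ in the direction of $u'$. Since $|u-u'|\ge r/30$, the site $w$ separates, along $\gamma$, the site $u$ and its neighbours from $u'$ and its neighbours. Close $w$, and open $P_-\cup P_+$. As $w$ was pivotal, $\mathcal T$ now fails. It occurs again if $\mathcal L$ is activated. Hence $\mathcal L$ is pivotal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slab}]
Let sites be open with probability $p$ and links active with probability $s$, all independently, and let $\theta(p,s)$ be the probability of $\mathcal T$. By Russo's formula, $\partial_p\theta$ and $\partial_s\theta$ are the expected numbers of pivotal sites and pivotal links. The modification in Lemma \ref{lem:surgery} involves a bounded number of variables, and each link arises from a bounded number of sites $z$. Therefore
\[
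\partial_p\theta\le C_0\,\partial_s\theta\qquad\text{for }\ \frac{p_*}2\le p\le\frac{1+p_*}2,\quad \frac14\le s\le\frac34,
\]
where $C_0$ does not depend on $S$, $x$ or $y$. Fix $0<\eps\le1/(4C_0)$ so that $p_*\pm\eps$ lie in this range. Then $\theta$ is non-decreasing along the segment from $(p_*+\eps,1/4)$ to $(p_*-\eps,3/4)$. With $p_0=p_*-\eps$, we obtain
\begin{equation}\label{eq:gain}
\theta(p_0,1)\ge\theta(p_*+\eps,0).
\end{equation}

Apply (P2) with $p=p_*+\eps$. By the Harris inequality, we may increase $h$ so that $h\ge1000r$, at the cost of decreasing $\delta$. The same inequality extends (P2) to the boxes in the proposition, each of which is a union of two overlapping boxes with square base. Thus the right-hand side of \eqref{eq:gain} is bounded below uniformly. This proves the proposition when $|x-y|\ge1000r$. For closer sites, use an open path of bounded length.
\end{proof}

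\section{Global conformal dimension}\label{sec:gcd}

We now prove Theorem \ref{thm:wild}. Let $p_0$, $h$ and $\delta$ be as in Proposition \ref{prop:slab}, and fix $p_0<p_1<p_2<p_*$. Assume that $p\ge p_1$ and that $M$ is large. We give each cube two independent coins, with success probabilities $p_0$ and $p'=(p-p_0)/(1-p_0)\ge p_1-p_0$, and retain the cube if at least one coin succeeds.

Put $\eta=30^{-6}/4$, and choose a multiple $m$ of $h$ with $72(1-\delta)^{m/h}\le\eta/2$. Let $L\ge m$ be a large constant, independent of $M$ and $p$, to be fixed in the proof of Lemma \ref{lem:good}. Let $I$ be the least integer with $2^{2^I}\ge M^4$, and set
\begin{equation}\label{eq:H}
H=2L\cdot10^I\le C(\log M)^4,\qquad k=\left\lfloor\frac{M}{L\cdot10^I}\right\rfloor\ge\frac MH .
\end{equation}

Given a level $l$, identify $\QQ_{l+1}$ with $\LL$. Cut each coordinate axis at the points $\lfloor jM/(k10^I)\rfloor$, $j\in\Z$, counted from a vertex of the grid of level $l$. This gives a partition $\PP_0$ of the sites into boxes with sides in $[L,2L)$. Using only every $10^i$-th cut gives a partition $\PP_i$, for $0\le i\le I$. A box of $\PP_{i+1}$ consists of $10^3$ boxes of $\PP_i$, which we call its \emph{parts}. A cube of $\QQ_l$ consists of $k^3$ boxes of $\PP_I$, which we call \emph{large boxes}; their sides are at most $H$. The boxes of each partition are indexed by $\Z^3$, and two of them are \emph{adjacent} if their indices are adjacent in $\LL$. We write $3B$ and $5B$ for the unions of the boxes whose indices are within $\ell^\infty$-distance $1$ and $2$ of that of $B$.

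We define \emph{$n$-good} cubes recursively, in the spirit of \cite{CCD,FG}. Every cube is $0$-good. For $n\ge1$, call a cube of $\QQ_{l+1}$ \emph{open} if it is retained and $(n-1)$-good. Each box will have a distinguished site, its \emph{root}. A box $B$ is \emph{sound} if, for every adjacent box $B'$, the roots of $B$ and $B'$ are tied in $B\cup B'$. The roots are chosen as follows.
\begin{itemize}
\item A \emph{seed} is a box with all sides $m$ in which every second coin succeeds. The root of $B\in\PP_0$ is a site of a seed contained in $B$.
\item The root of $B\in\PP_{i+1}$ is the root of a part belonging to a largest connected set of sound parts of $B$.
\end{itemize}
All choices are made by a fixed rule, and the root is a fixed corner of $B$ if there is no seed or no sound part. Finally, $Q\in\QQ_l$ is \emph{$n$-good} if all its large boxes are sound. This does not depend on whether $Q$ or its neighbours are retained.

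Next, we describe a family of thin subsets of $E$. Index the large boxes in a cube by $\{1,\dots,k\}^3$. For $t$ in this set and a neighbour $e$ of the origin in $\LL$, define the \emph{port} $t^e$ by letting its $j$-th coordinate be $1$, $t_j$ or $k$ according as $e_j=-1$, $0$ or $1$. The \emph{pattern}
\[
T(t)=\bigcup_e\langle[t,t^e]\rangle
\]
is a connected set of indices. If the cube $Q'$ is adjacent to $Q$ in the direction $e$, then the box $t^e$ of $Q$ is adjacent to the box $t^{-e}$ of $Q'$.

Let $\bt=(t(1),t(2),\dots)$ be a sequence of indices. The unit cube is \emph{selected}. A child of a selected cube of level $j-1$ is selected if it lies in a large box whose index belongs to $T(t(j))$. Let $\Sigma_j$ be the union of the cubes of level $j$ that are selected and survive, and put $\Sigma(\bt)=\bigcap_j\Sigma_j\subset E$.

The proof of Theorem \ref{thm:wild} rests on the following two lemmas. Homology is singular homology with integer coefficients.

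\begin{lemma}\label{lem:good}
For every $n$, a given cube $Q$ is $n$-good with probability at least $1-1/M$. This event depends only on the coins of the cubes in $3Q$ of higher level than $Q$.
\end{lemma}

\begin{lemma}\label{lem:tied}
Suppose that the unit cube is $n$-good for infinitely many $n$. Then for every $\bt$ there are $z,z'\in\Sigma(\bt)$, with $|z-z'|\ge1/2$, that lie in the same component of every open set $O\supset\Sigma(\bt)$ with $H_1(O)=0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:good}]
The case $n=0$ is trivial. Assume that the lemma holds for $n-1$. By induction on $i$, the root and the soundness of $B\in\PP_i$ depend only on the coins of cubes in $5B$. Since $k\ge2$, this gives the asserted dependence. It also shows that boxes whose indices are at $\ell^\infty$-distance at least $5$ are sound independently of each other. Let $\eta_i$ be the largest probability that a box of $\PP_i$ is not sound.

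To estimate $\eta_0$, fix $B\in\PP_0$, and suppose for the moment that open means retained. Consider the following two events.
\begin{enumerate}
\item[(a)] In each box of $3B$, every axis-parallel column of cross-section $m\times m$ that runs across the box contains a seed.
\item[(b)] For each $B'$ adjacent to $B$, there are a seed in $B$ and a seed in $B'$ that contain adjacent sites.
\end{enumerate}
Each column, and each common edge of two boxes, offers at least $\lfloor L/m\rfloor$ independent trials, and each trial succeeds with probability at least $(p_1-p_0)^{2m^3}$. There are at most $CL^2$ columns. We may therefore fix $L$ so that (a) and (b) hold with probability at least $1-\eta/2$.

Condition on second coins for which (a) and (b) hold. Suppose that two seeds in the same box have the same projection to some coordinate axis. The box then contains $m/h$ disjoint boxes of the shape considered in Proposition \ref{prop:slab}, each meeting both seeds. Using the first coins, the two seeds are tied in the box with probability at least $1-(1-\delta)^{m/h}$. Given arbitrary seeds $J_1\times J_2\times J_3$ and $J_1'\times J_2'\times J_3'$ in a box, the column over $J_1\times J_2'$ contains a third seed, which shares a projection with each of them. Together with (b), this shows that four such ties suffice to tie the root of $B$ to the root of a given adjacent box. There are $18$ adjacent boxes. By the choice of $m$, the box $B$ is sound with probability at least $1-\eta$.

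The true configuration agrees with the retained one on $3B$ unless some site of $3B$ fails to be $(n-1)$-good. Hence, for large $M$,
\[
\eta_0\le\eta+27(2L)^3/M\le2\eta .
\]

Now let $B\in\PP_{i+1}$. Suppose that the unsound boxes of $\PP_i$ in $3B$ have indices in one $5\times5\times5$ cube $\Delta$. In $B$, and in each adjacent box $B'$, the parts outside $\Delta$ form a connected set containing more than half of the parts. Their roots are therefore tied, within the box, to the root of the box. Along a common edge of $B$ and $B'$ there are ten pairs of adjacent parts, and at least five of these pairs avoid $\Delta$. Thus $B$ is sound.

Consequently, if $B$ is not sound, then two of the $30^3$ boxes of $\PP_i$ in $3B$ are unsound and have indices at $\ell^\infty$-distance at least $5$. This gives $\eta_{i+1}\le30^6\eta_i^2$. Since $30^6\eta_0\le1/2$, we obtain $\eta_I\le2^{-2^I}\le M^{-4}$. A cube has at most $M^3$ large boxes, and the lemma follows.
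\end{proof}

For Lemma \ref{lem:tied} we need a local version of the fact that a sphere cannot separate two linked loops.

\begin{proposition}\label{prop:link}
Let $O\subset\R^3$ be open with $H_1(O)=0$, and let $W\subset\R^3$ be open and convex. If $\alpha$ and $\beta$ are disjoint loops in $O\cap W$ with non-zero linking number, then they lie in the same component of $O\cap W$.
\end{proposition}

\begin{proof}
Let $X\subset W$ be the convex hull of $\alpha\cup\beta$. Since $H_1(O)=0$, the Mayer--Vietoris sequence of $O=(O\cap W)\cup(O\setminus X)$ shows that the map
\[
H_1((O\cap W)\setminus X)\to H_1(O\cap W)
\]
is onto. Let $V$ be the component of $O\cap W$ that contains $\beta$. It follows that $\beta$ is homologous in $V$ to a cycle $\beta'$ that misses $X$. If $\alpha$ were not in $V$, it would be disjoint from $V$, and so it would have the same linking number with $\beta$ as with $\beta'$. The latter number is zero, because $\alpha$ bounds in $X$.
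\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tied}]
Fix $n\ge1$ such that the unit cube is $n$-good. For $0\le j\le n$, let $\UU_j$ be the family of cubes of level $j$ that are selected, survive, and are $(n-j)$-good. When discussing the children of these cubes, we use the open sites and roots from the definition of $(n-j)$-goodness. Thus an open child of $Q\in\UU_j$ that lies in a box of the pattern $T(t(j+1))$ belongs to $\UU_{j+1}$.

Define points $z_Q\in Q\cap\Sigma_n$ for $Q\in\UU_j$ by downward induction on $j$. For $j=n$, let $z_Q$ be the centre of $Q$. For $j<n$, let $z_Q=z_R$, where $R$ is the root of the large box of $Q$ with index $t(j+1)$. This box is sound, so $R$ is open and belongs to $\UU_{j+1}$.

Let $O\supset\Sigma_n$ be open with $H_1(O)=0$. We claim that
\begin{equation}\label{eq:claim}
\parbox{0.85\textwidth}{if $Q,Q'\in\UU_j$ are adjacent, then $z_Q$ and $z_{Q'}$ are joined by a path in $O\cap(Q\cup Q')$.}
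\end{equation}
For $j=n$, the straight segment is such a path. Assume \eqref{eq:claim} for $j+1$. Let $B$ and $B'$ be adjacent large boxes, each belonging to the pattern of a cube in $\UU_j$. Their roots $R$ and $R'$ are tied in $B\cup B'$, and all open sites of $B\cup B'$ belong to $\UU_{j+1}$. We show that
\begin{equation}\label{eq:roots}
z_R\text{ and }z_{R'}\text{ are joined by a path in }O\cap(B\cup B').
\end{equation}

The steps of the chain from $R$ to $R'$ that are edges of $\LL$ are covered by the induction hypothesis. Consider a step that uses an open link. Concatenating the paths from \eqref{eq:claim} around each of its two cycles, we obtain two loops in $O$, passing through the points $z_P$ of all the cubes $P$ of the respective cycle. Each cube is convex, and the union of two adjacent cubes is contractible. Each loop is therefore homotopic, within the union of the cubes of its cycle, to the polygon through their centres. The two unions are disjoint, so the loops have non-zero linking number. Since the link is inside $B\cup B'$, both loops lie in an open convex subset of $B\cup B'$. Proposition \ref{prop:link} joins them in $O\cap(B\cup B')$, and \eqref{eq:roots} follows.

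The pattern is connected, and adjacent cubes have adjacent ports. Hence \eqref{eq:roots} implies \eqref{eq:claim} for $j$, which completes the induction.

Now apply \eqref{eq:roots} with $j=0$ along the pattern of the unit cube, between the ports on two opposite faces. We obtain points $z_n,z_n'\in\Sigma_n$ in the same component of $O$, with $|z_n-z_n'|\ge1-2H/M\ge1/2$. These points do not depend on $O$. Along a subsequence of the admissible values of $n$, they converge to points $z,z'\in\Sigma(\bt)$. Every open set containing $\Sigma(\bt)$ contains $\Sigma_n$ for all large $n$, and its components are open. Thus $z$ and $z'$ have the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
Let $p_1\le p\le p_2$, and let $M$ be large. By Lemma \ref{lem:pc} and Theorem \ref{thm:phases}, $E$ is almost surely either empty or a Cantor set with $\cdimh E=0$. By Lemma \ref{lem:good}, a given cube is $n$-good for infinitely many $n$ with probability at least $1-1/M$. By Lemma \ref{lem:repeat}, almost surely on $E\ne\varnothing$ some surviving cube has this property. We rescale so that it becomes the unit cube, and define the sets $\Sigma(\bt)\subset E$ inside it. The rest of the argument holds for each such realization.

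\emph{Step 1: The sets $\Sigma(\bt)$ cannot be shortened.} Let $f$ be a homeomorphism of $\R^3$, and put
\[
c_f=\tfrac14\min\{|f(z)-f(z')|:z,z'\in[0,1]^3,\ |z-z'|\ge1/2\}>0 .
\]
Suppose that $f(\Sigma(\bt))$ is covered by finitely many sets $V_i$ of positive diameter. Enclose each $V_i$ in an open ball of radius $2\diam V_i$. By merging balls, we get a cover by disjoint open balls whose radii have sum at most $2\sum_i\diam V_i$. The preimage of their union is an open set with trivial first homology. By Lemma \ref{lem:tied}, one of the balls contains both $f(z)$ and $f(z')$. Therefore
\begin{equation}\label{eq:length}
\sum_i\diam V_i\ge c_f .
\end{equation}

\emph{Step 2: The sets $\Sigma(\bt)$ are spread out.} Choose the indices $t(j)$ independently and uniformly at random. For a cube $Q$, let $\pi(Q)$ be the probability that $Q$ is selected. Set
\[
s=\frac32+9\,\frac{\log\log M}{\log M}\le\frac74 .
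\]
Fix an index $y$, and let $t$ be uniform. If $e$ has one non-zero coordinate, then $y\in\langle[t,t^e]\rangle$ determines two coordinates of $t$, and so has probability at most $k^{-2}$. If $e$ has two non-zero coordinates, then $t^e$ lies on an edge of $[1,k]^3$. Let $D\le2k$ be one plus the distance from $y$ to this edge. The event $y\in\langle[t,t^e]\rangle$ determines the coordinate of $t$ along the edge, and it confines the other two to a planar sector of angle at most $C/D$. Its probability is thus at most $C/(kD)$. There are at most $Ckj$ indices $y$ with $j\le D<j+1$, whence
\[
\sum_y\mathbb P(y\in T(t))^s\le Ck^{3-2s}+Ck\sum_{j=1}^{2k}j\,(kj)^{-s}\le Ck^{3-2s}.
\]
A large box contains at most $H^3$ cubes. By \eqref{eq:H}, for large $M$,
\[
\sum_{Q\in\QQ_1}\pi(Q)^s\le CH^3k^{3-2s}\le CH^4M^{3-2s}\le C(\log M)^{-2}\le\tfrac12 .
\]
By independence, the corresponding sum over $\QQ_j$ is at most $2^{-j}$. Let $\pi^*(Q)$ be the sum of $\pi$ over the $125$ cubes in $5Q$ of the same level as $Q$. Then
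\begin{equation}\label{eq:energy}
\sum_{j\ge0}\sum_{Q\in\QQ_j}\pi^*(Q)^s<\infty .
\end{equation}

\emph{Step 3: The dimension bound.} We use the usual duality between measures on families of curves and Hausdorff dimension, see \cite{MT}, with the sets $\Sigma(\bt)$ in place of curves. Let $f$ be quasiconformal, and put $q=s/(s-1)$. Cover $f(E)$ by finitely many small open balls $V_i$. For each $i$, choose a cube $Q_i$ that meets $U_i=f^{-1}(V_i)$ and satisfies $\diam U_i\le\ell(Q_i)<M\diam U_i$. Then $U_i\subset3Q_i$. By quasisymmetry, $\diam f(3Q_i)\le C_f\diam V_i$, where $C_f$ depends only on $f$ and $M$. Let $\mathcal F$ be the set of distinct cubes obtained.

If $3Q$ meets $\Sigma(\bt)$, then $5Q$ contains a selected cube of the same level as $Q$. We apply \eqref{eq:length} to the sets $f(3Q)$, $Q\in\mathcal F$, for which this happens, and average over $\bt$. H\"older's inequality gives
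\[
c_f\le\sum_{Q\in\mathcal F}\pi^*(Q)\diam f(3Q)\le C_f\Big(\sum_{Q\in\mathcal F}\pi^*(Q)^s\Big)^{1/s}\Big(\sum_i(\diam V_i)^q\Big)^{1/q}.
\]
By \eqref{eq:energy}, it follows that $\HH^q(f(E))>0$. Hence
\[
\gcdimh E\ge q\ge3-4\Big(s-\frac32\Big)=3-36\,\frac{\log\log M}{\log M}.
\]
In particular $p\ge p_w$, and $E$ is wild by Theorem \ref{thm:phases}.

\emph{Step 4: The complement.} The open set $\Omega=\R^3\setminus E$ is connected, since $E$ is a Cantor set. Let $z,z'\in E$ be given by Lemma \ref{lem:tied} for some $\bt$. Let $\omega\colon H_2(\Omega)\to\Z$ be the difference of the winding numbers about $z$ and $z'$. As $E$ is totally disconnected, there is a compact polyhedral neighbourhood of $z$ that misses $z'$ and has its boundary in $\Omega$. Thus $\omega\ne0$.

Suppose that $\Omega$ is simply connected. Then $\pi_2(\Omega)=H_2(\Omega)$ by the Hurewicz theorem. The sphere theorem \cite[Chapter 4]{He} states that, for every proper $\pi_1$-invariant subgroup of $\pi_2$ of an orientable $3$-manifold, there is an embedded sphere whose class lies outside the subgroup. Applied to $\ker\omega$, it gives a sphere $S\subset\Omega$ that separates $z$ from $z'$. But $H_1(\R^3\setminus S)=0$ by Alexander duality, which contradicts Lemma \ref{lem:tied}.
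\end{proof}

\begin{remarks}
\emph{a)} The obstruction in Theorem \ref{thm:wild} lies entirely in the ambient space. By Lemma \ref{lem:zero}, for every $p<p_c$ the same set $E$ has global conformal dimension zero when it is regarded as a subset of $\R^4$.

\emph{b)} There is no wild phase in the plane. The proofs of Lemmas \ref{lem:dichotomy} and \ref{lem:zero} apply to planar fractal percolation with $d=2$, and every totally disconnected compact planar set is covered by the interiors of small disjoint smooth discs. Thus, in the plane, both dimensions vanish exactly when $E$ is totally disconnected.

\emph{c)} The lower bound for $\gcdimh E$ used only $p\ge p_1$. For each such $p$, the global conformal dimension therefore tends to three as $M\to\infty$. We do not know its exact value, nor whether it agrees with $\cdimh E$ for any $p\ge p_c$ in three dimensions.

\emph{d)} It is natural to expect that $p_w<p_c$ for every $M\ge2$. Our proof uses the comparison with lattice percolation and does not reach small $M$. It also uses the fact that two loops can link. For fractal percolation in $\R^d$ with $d\ge4$, we do not know whether a wild phase exists.
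\end{remarks}

\begin{thebibliography}{99}

\bibitem{AB} M. Aizenman and D. J. Barsky, \emph{Sharpness of the phase transition in percolation models}, Comm. Math. Phys. 108 (1987), 489--526.

\bibitem{AG} M. Aizenman and G. Grimmett, \emph{Strict monotonicity for critical points in percolation and ferromagnetic models}, J. Stat. Phys. 63 (1991), 817--835.

\bibitem{An} L. Antoine, \emph{Sur l'hom\'eomorphie de deux figures et de leurs voisinages}, J. Math. Pures Appl. (8) 4 (1921), 221--325.

\bibitem{AEP} R. Anttila, S. Eriksson-Bique and A. Py\"or\"al\"a, \emph{Quasisymmetric mappings on two variants of fractal percolation}, arXiv:2510.06900.

\bibitem{AV} T. Antunovi\'c and I. Veseli\'c, \emph{Sharpness of the phase transition and exponential decay of the subcritical cluster size for percolation on quasi-transitive graphs}, J. Stat. Phys. 130 (2008), 983--1009.

\bibitem{BBR} P. Balister, B. Bollob\'as and O. Riordan, \emph{Essential enhancements revisited}, arXiv:1402.0834.

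\bibitem{BHL} I. Binder, H. Hakobyan and W.-B. Li, \emph{Conformal dimension of the Brownian graph}, Duke Math. J. 174 (2025); arXiv:2309.02350.

\bibitem{Bi} R. H. Bing, \emph{Tame Cantor sets in $E^3$}, Pacific J. Math. 11 (1961), 435--446.

\bibitem{BC} E. I. Broman and F. Camia, \emph{Universal behavior of connectivity properties in fractal percolation models}, Electron. J. Probab. 15 (2010), 1394--1414.

\bibitem{CCD} J. T. Chayes, L. Chayes and R. Durrett, \emph{Connectivity properties of Mandelbrot's percolation process}, Probab. Theory Related Fields 77 (1988), 307--324.

\bibitem{CCGS} J. T. Chayes, L. Chayes, E. Grannan and G. Swindle, \emph{Phase transitions in Mandelbrot's percolation process in three dimensions}, Probab. Theory Related Fields 90 (1991), 291--300.

\bibitem{FG} K. J. Falconer and G. R. Grimmett, \emph{On the geometry of random Cantor sets and fractal percolation}, J. Theoret. Probab. 5 (1992), 465--485; correction, 7 (1994), 209--210.

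\bibitem{FT} J. M. Fraser and J. T. Tyson, \emph{Sobolev and quasiconformal distortion of intermediate dimension with applications to conformal dimension}, arXiv:2505.10525.

\bibitem{Gr} G. Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem{GH} G. R. Grimmett and A. E. Holroyd, \emph{Entanglement in percolation}, Proc. London Math. Soc. 81 (2000), 485--512.

\bibitem{GM} G. R. Grimmett and J. M. Marstrand, \emph{The supercritical phase of percolation is well behaved}, Proc. Roy. Soc. London Ser. A 430 (1990), 439--457.

\bibitem{He} J. Hempel, \emph{$3$-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{KT} I. Kolossv\'ary and S. Troscheit, \emph{Recent progress on fractal percolation}, arXiv:2508.08150.

\bibitem{Ko} L. V. Kovalev, \emph{Conformal dimension does not assume values between zero and one}, Duke Math. J. 134 (2006), 1--13.

\bibitem{MT} J. M. Mackay and J. T. Tyson, \emph{Conformal dimension: theory and application}, Univ. Lecture Ser. 54, Amer. Math. Soc., 2010.

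\bibitem{MiT} J. Miller and Y. Tian, \emph{The conformal dimension of the Brownian sphere is two}, arXiv:2603.24473.

\bibitem{Mo} E. E. Moise, \emph{Affine structures in $3$-manifolds. IV. Piecewise linear approximations of homeomorphisms}, Ann. of Math. 55 (1952), 215--222; \emph{V}, 56 (1952), 96--114.

\bibitem{Mu} J. Munkres, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. 72 (1960), 521--554.

\bibitem{Pa} R. S. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. 11 (1960), 274--277.

\bibitem{RS} E. Rossi and V. Suomala, \emph{Fractal percolation and quasisymmetric mappings}, Int. Math. Res. Not. IMRN (2021); arXiv:1905.11080.

\bibitem{Ty} J. T. Tyson, \emph{Quasiconformal and Sobolev distortion of dimension}, arXiv:2603.11217.

\bibitem{TW} J. T. Tyson and J.-M. Wu, \emph{Quasiconformal dimensions of self-similar fractals}, Rev. Mat. Iberoam. 22 (2006), 205--258.

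\end{thebibliography}

\end{document}
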